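\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hu}{\hat u}
\allowdisplaybreaks

\title{Instability of partially congested fast shock fronts\\ in one-dimensional magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that fast shock profiles of one-dimensional viscous and resistive magnetohydrodynamics can be unstable, for a $\gamma$-law pressure and constant transport coefficients, even though the underlying ideal shock is stable. Unstable profiles exist for every $\gamma\ge1$, every sufficiently small magnetic Prandtl number and every non-parallel direction of the upstream field. We first describe a limit in which the gas is pressureless ahead of the front and congested behind it. The effective velocity allows us to take this limit in the eigenvalue problem, and we find that the number of unstable eigenvalues can be arbitrarily large. We then deduce nonlinear orbital instability, and we extend the spectral instability to heat-conducting ideal gases with adiabatic index close to one.
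\end{abstract}

\section{Introduction}

We study shock fronts for the plane-wave equations of compressible magnetohydrodynamics (MHD). In Lagrangian mass coordinates $(t,y)\in\R_+\times\R$, they read
\begin{equation}\label{eq:MHD}
\left\{
\begin{aligned}
&\p_t v-\p_y u=0,\\
&\p_t u+\p_y\big(p(v)+\tfrac12B^2\big)=\nu\,\p_y\big(v^{-1}\p_yu\big),\\
&\p_t q-a\,\p_yB=\mu\,\p_y\big(v^{-1}\p_yq\big),\\
&\p_t(vB)-a\,\p_yq=\eta\,\p_y\big(v^{-1}\p_yB\big).
\end{aligned}\right.
\end{equation}
Here $v$ is the specific volume, $u$ and $q$ are the longitudinal and transverse velocities, the constant $a\ge0$ is the longitudinal magnetic field, and $B$ is the transverse field. The viscosities $\nu,\mu$ and the resistivity $\eta$ are positive constants, and
\[
p(v)=\kappa v^{-\gamma},\qquad \kappa>0,\quad\gamma\ge1 .
\]
We keep a single transverse direction. Since \eqref{eq:MHD} is an invariant subsystem of the model with two transverse directions, our instability results apply to that model too.

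A shock profile is a traveling wave of \eqref{eq:MHD} joining two constant states. The existence of fast profiles is classical, see Germain \cite{Germain} and Conley and Smoller \cite{CS}. When resistivity dominates viscosity, a strong fast profile consists of a wide \emph{magnetic precursor} followed by a thin gas-dynamical subshock \cite{Marshall}. The question addressed here is whether all these profiles are stable in one space dimension.

\medskip
Without magnetic field, the answer is yes. Matsumura and Nishihara \cite{MN} proved stability under a condition on the amplitude, by energy estimates on the integrated perturbation. Humpherys, Lafitte and Zumbrun \cite{HLZ} treated very strong shocks by computing the limit of the Evans function. Vasseur and Yao \cite{VY} reached all amplitudes by means of the \emph{effective velocity}, which goes back to Shelukhin \cite{Shelukhin} and which for constant viscosity is
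\[
w=u-\nu\,\p_y\ln v .
\]
More general laws are covered in \cite{HH}. Dalibard and Perrin \cite{DP} combined the effective velocity and the integrated unknowns to study \emph{partially congested} fronts, for which the pressure is negligible on one side and very stiff on the other. For the heat-conducting ideal gas, Humpherys \cite{Humpherys} recently proved that sufficiently strong profiles are spectrally stable.

\medskip
In MHD, the available one-dimensional results also point towards stability. Weak profiles in a genuinely nonlinear field are spectrally stable \cite{HZ}, and at any amplitude an Evans function condition implies nonlinear stability \cite{MZ}. Parallel profiles ($B\equiv0$) were studied by Freist\"uhler and Trakhinin \cite{FT} and by Barker, Humpherys and Zumbrun \cite{BHZ}, whose asymptotic and numerical results indicate stability throughout the parameter range. Sahu and Raja Sekhar \cite{SR} recently applied the energy method to large profiles of this kind. For profiles with a transverse field and no magnetic diffusion, the numerical study of Barker, Lafitte and Zumbrun \cite{BLZ} again found stability.

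The instabilities of MHD profiles found in \cite{FT,BMZ} are multidimensional, and are inherited from the ideal shock. Texier and Zumbrun \cite{TZ} proved a Hopf bifurcation theorem for gas and MHD profiles, assuming that a pair of complex eigenvalues crosses the imaginary axis. Barker, Freist\"uhler and Zumbrun \cite{BFZ} asked whether a system with a convex entropy can have a viscous instability that the inviscid theory does not detect, and exhibited one for an artificially constructed system. As far as we know, the stability of large fast profiles with a transverse field and positive resistivity has remained open, and no Lax profile of \eqref{eq:MHD} was known to be unstable.

\medskip
We answer the question in the negative. The proof transfers the point of view of \cite{DP} to MHD. We choose a regime in which the pressure behaves like the singular law of \cite{DP}, with congestion threshold $v=0$. Written in terms of the integrated effective velocity, the eigenvalue problem has coefficients that remain bounded in this regime. We can therefore pass to the limit, as was done in \cite{HLZ} for gas dynamics. The congested gas then acts as a conducting wall, and we show that the precursor in front of this wall is unstable.

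\subsection*{Main results}

Consider a front with upstream volume $v_-$ and mass flux $m>0$. We measure $v$, $(u,q)$, $(a,B)$, $y$ and $t$ in the units $v_-$, $mv_-$, $m\sqrt{v_-}$, $\eta/(mv_-^2)$ and $\eta/(mv_-)^2$. Then
\[
v_-=1,\qquad \eta=1,
\]
and the front depends on $z=y+t$, with the upstream state at $z=-\infty$. The coefficient $\nu$ now stands for the magnetic Prandtl number $\nu v_-/\eta$. The constant $\kappa$ becomes $\kappa v_-^{-\gamma-1}m^{-2}$, so that for a given gas it takes every positive value as $m$ varies.

We label the shocks by three parameters
\[
\sigma\in(0,1),\qquad 0<\ep\ll1,\qquad 0\le a<\sqrt\ep .
\]
The end states and the pressure law are
\begin{equation}\label{eq:states}
\begin{gathered}
v_+=\ep,\qquad B_+=\sqrt{2(1-\sigma)},\qquad B_-=\frac{\ep-a^2}{1-a^2}B_+,\qquad u_\pm=v_\pm,\qquad q_\pm=aB_\pm,\\
p(v)=p_+\Big(\frac\ep v\Big)^\gamma,\qquad (1-\ep^\gamma)\,p_+=1-\ep-\tfrac12(B_+^2-B_-^2).
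\end{gathered}
\end{equation}
Thus $p_+\to\sigma$ as $\ep\to0$, and $\sigma$ is the share of the downstream pressure carried by the gas. As $a$ runs over $[0,\sqrt\ep)$, the ratio $a/B_-$ runs over $[0,\infty)$, so every non-parallel direction of the upstream field occurs. \emph{All statements about small $\ep$ are uniform with respect to $a\in[0,\sqrt\ep)$.}

\begin{prop}[Description of the fast profiles]\label{prop:profile}
Fix $\sigma\in(0,1)$, $\nu,\mu>0$ and $\gamma\ge1$, and let $\ep$ be small enough.
\begin{enumerate}
\item The states \eqref{eq:states} form a fast Lax shock of ideal MHD, with speed $-1$. This shock satisfies the one-dimensional inviscid stability condition: its jump does not lie in the span of the outgoing eigenvectors.
\item Up to a shift, they are joined by a unique traveling wave $(v,u,q,B)(z)$ of \eqref{eq:MHD}. It satisfies $u=v$, $v'\le0$, $q'\ge0$ and $B'\ge0$.
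\item Fix the shift by $v(0)=\sigma/2$ and set $c=\sigma/(4\nu)$. With $C$ independent of $\ep$,
\begin{equation}\label{eq:decay}
|v-\ep|+|B-B_+|+|q-q_+|+|B'|+|q'|\le Ce^{-cz}\qquad\forall z\ge0 .
\end{equation}
As $\ep\to0$, the profile converges uniformly on $\R$. The limit has $q=0$ and $v>0$, and $(v,B)\to(1,0)$ at $-\infty$. In the Eulerian variable $x=-\int_z^\infty v\in(-\infty,0)$, it solves
\begin{equation}\label{eq:limit-profile}
\nu v_x=v+\tfrac12B^2-1,\qquad B_x=vB,\qquad (v,B)|_{x=0}=(0,B_+).
\end{equation}
\end{enumerate}
\end{prop}

We call $\lambda$ an \emph{unstable eigenvalue} if $\re\lambda>0$ and the linearization of \eqref{eq:MHD} about the profile has a nonzero solution $e^{\lambda t}\varphi(y+t)$, where $\varphi$ is smooth and decays exponentially at $\pm\infty$ together with its derivatives.

\begin{thm}[Spectral instability]\label{thm:spectral}
There are real numbers $\omega_\sigma$, with $\omega_\sigma\sim\frac18(\ln\sigma)^2$ as $\sigma\to0$, for which the following holds. Let $n\ge1$, and let
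\[
0<\sigma<\sigma_0(n),\qquad 0<\nu<\nu_0(n,\sigma),\qquad \mu>0,\qquad\gamma\ge1,\qquad 0<\ep<\ep_0(n,\sigma,\nu,\mu,\gamma),
\]
for suitable positive thresholds $\sigma_0,\nu_0,\ep_0$. Then, for every $a\in[0,\sqrt\ep)$, the profile has an unstable eigenvalue in each of the disjoint discs
\begin{equation}\label{eq:discs}
\Omega_j=\big\{\lambda\in\mathbb C:\ |\lambda-2\sigma(1+i\omega_\sigma+2\pi ij)|<\sigma\big\},\qquad j=1,\dots,n .
\end{equation}
\end{thm}

\begin{rem}\leavevmode
\begin{itemize}
\item Take $n=1$ and fix $\sigma$. In the original units, we obtain an absolute constant $\nu_*>0$ with the following property. For every $\gamma$-law gas, every $v_->0$ and all coefficients with $\nu v_-/\eta<\nu_*$, there are unstable fast profiles with any prescribed non-parallel direction of the upstream field.
\item Resistivity is essential. Let $a=0$, keep the same end states, and delete the magnetic diffusion. Then $\p_t(vB)=0$, and the eigenvalue problem for $\re\lambda>0$ reduces to that of a gas with the convex pressure $p(v)+B_-^2/(2v^2)$. The energy identity of \cite[Section 3]{DP}, see also \cite{VY,HH}, shows that it has no unstable eigenvalue.
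\item The thresholds are not explicit, and the shocks are very strong. We do not locate the first loss of stability as the amplitude increases, and we do not construct time-periodic fronts.
\end{itemize}
\end{rem}

We write $\mathbf u=(v,u,q,B)$ and denote the profile by $\bar{\mathbf u}$.

\begin{thm}[Nonlinear orbital instability]\label{thm:nonlinear}
Let $\bar{\mathbf u}$ be as in Theorem \ref{thm:spectral}. There is $\delta_0>0$ such that, for every integer $N\ge1$, system \eqref{eq:MHD} has a strong solution $\mathbf u_N$ on $[0,N]$ with
\[
\inf_{h\in\R}\|\mathbf u_N(N)-\bar{\mathbf u}(\cdot+h)\|_{H^1(\R)}\ge\delta_0,
\qquad\text{while}\qquad
\lim_{N\to\infty}\|\mathbf u_N(0)-\bar{\mathbf u}\|_{H^1(\R)}=0 .
\]
\end{thm}

The instability also occurs when the energy balance is included. Take $p=\mathcal R\theta/v$ in \eqref{eq:MHD}, where $\theta$ is the temperature, and add the equation
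\begin{equation}\label{eq:energy}
\p_t\Big(c_v\theta+\frac{u^2+q^2+vB^2}2\Big)=\p_y\Big(u\Sigma_1+q\Sigma_2+\frac{\eta B\p_yB+c_v\chi\,\p_y\theta}{v}\Big).
\end{equation}
Here $\Sigma_1=\nu v^{-1}\p_yu-p-\frac12B^2$ and $\Sigma_2=\mu v^{-1}\p_yq+aB$, and $c_v\chi>0$ is the constant heat conductivity.

\begin{cor}[Heat-conducting gases]\label{cor:heat}
Fix a profile as in Theorem \ref{thm:spectral} with $\gamma=1$, and let $\mathcal R=p_+\ep$, $\theta_-=1$, $\chi>0$. If the adiabatic index $1+\mathcal R/c_v$ is close enough to $1$, then \eqref{eq:MHD}, \eqref{eq:energy} has a fast profile with the same upstream state and speed, which has an unstable eigenvalue in each disc $\Omega_j$.
\end{cor}

The mechanism can be described informally as follows. The Lorentz force slows down the gas in the precursor. At short wavelengths, this force per unit volume hardly reacts to density fluctuations, so light parcels are slowed down more than heavy ones and the fluctuations grow. Drury and Falle \cite{DF} studied this amplification in shocks modified by cosmic rays. When the fluctuations reach the subshock, they disturb the magnetic field, which diffuses upstream and creates new fluctuations. Feedback loops of a similar kind are known in accretion flows \cite{FoT}. For small $\sigma$, the gain of our loop exceeds one.

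The proof takes the limits $\ep\to0$, $\nu\to0$ and $\sigma\to0$ in this order. The first two are handled by Hurwitz's theorem. The last one leads to an inhomogeneous Bessel equation, in which we compute the coefficient of the amplified mode and check that it is nonzero.

\medskip
Section \ref{sec:profiles} contains the proof of Proposition \ref{prop:profile}, and Section \ref{sec:spectral} that of Theorem \ref{thm:spectral}. Theorem \ref{thm:nonlinear} and Corollary \ref{cor:heat} are derived in Section \ref{sec:nonlinear}. Three technical lemmas are proved in Section \ref{sec:lemmas}.

\section{Partially congested fast profiles}\label{sec:profiles}

In this section and the next, $v,q,B$ denote the profile and a prime denotes $d/dz$. Integrating \eqref{eq:MHD} once gives $u=v$ and
\begin{equation}\label{eq:ODE}
\begin{aligned}
\nu v'/v&=f_1:=v+p(v)+\tfrac12B^2-P,\\
\mu q'/v&=f_2:=q-aB,\\
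B'/v&=f_3:=vB-aq-E,
\end{aligned}
\end{equation}
where $P=\ep+p_++\frac12B_+^2$ and $E=(\ep-a^2)B_+$. Both states \eqref{eq:states} are rest points, which is the Rankine--Hugoniot condition. Note that $P\to1$ and $E,B_-\to0$ as $\ep\to0$.

\subsection{The ideal shock.}
The characteristic speeds of ideal MHD are $\pm c_s,\pm c_f$, where $c_s^2\le c_f^2$ are the roots of
\[
X^2-\big(|p'(v)|+(a^2+B^2)/v\big)X+|p'(v)|a^2/v .
\]
Both $|p'(v)|$ and $a^2/v$ lie between these roots. Upstream, $c_f\to0$ as $\ep\to0$. Downstream, $c_s^2\le a^2/\ep<1<\gamma p_+/\ep\le c_f^2$. Hence the shock is a fast Lax shock, and the only incoming mode downstream has speed $-c_f$.

In the conserved variables $(v,u,q,vB)$, the energy is a strictly convex entropy with gradient $(-p-\frac12B^2,u,q,B)$. Its Hessian maps right eigenvectors to left eigenvectors. Normalizing the incoming right eigenvector to have first component $-1$, we obtain the left eigenvector
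\[
\big(-c_f^2,\ -c_f,\ a\beta_0/c_f,\ \beta_0\big),\qquad \beta_0=\frac{B_+}{\ep-a^2/c_f^2}>0 .
\]
It annihilates the outgoing eigenvectors. Its product with the jump
\[
\big(\ep-1,\ \ep-1,\ a(B_+-B_-),\ a^2(B_+-B_-)\big)
\]
is positive. This proves the first item of Proposition \ref{prop:profile}.

\subsection{Existence and monotonicity.}
If $a=0$, then $q\equiv0$ along any profile, and we discard this unknown in the present paragraph. A rest point with $\ep\le v\le1$ has $q=aB$ and $B=E/(v-a^2)$, and $v$ is a zero of the strictly convex function $v+p(v)+\frac12E^2(v-a^2)^{-2}-P$. So the two end states are the only such rest points.

We use the Eulerian variable, $dx=v\,dz$, and the unknown $X=(v,-q,-B)$. For decreasing $x$, system \eqref{eq:ODE} is cooperative and irreducible on $\{B>0\}$, and $X_+<X_-$ componentwise. The Jacobian of $(f_1,f_2,f_3)$ with respect to $(v,q,B)$ is symmetric. At $X_+$, its first diagonal entry $1-\gamma p_+/\ep$ is negative, and its $(q,B)$ block is positive definite since $a^2<\ep$. Thus $X_+$ is hyperbolic, with a one-dimensional stable manifold. By the Perron--Frobenius theorem, this manifold is tangent to a positive vector.

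On one branch we therefore have $X_+\le X\le X_-$ and $X_x\le0$ near $X_+$. These inequalities persist as $x$ decreases, by the comparison principle for cooperative systems \cite[Chapter 3]{Smith}. Hence this branch is monotone and tends to $X_-$ as $x\to-\infty$. The other branch stays in $\{X\le X_+\}$. Finally, the Jacobian at $X_-$ tends to the identity as $\ep\to0$. So $X_-$ is a hyperbolic source, and the convergence is exponential at both ends. This proves the second item.

\subsection{Control in the congested zone and passage to the limit.}
Since $\gamma\ge1$, we have $v(p_+-p(v))\ge p_+(v-\ep)$. Together with $B\le B_+$, this gives
\[
\nu v'\le v\big(v-\ep+p(v)-p_+\big)\le-(p_+-v)(v-\ep).
\]
For $z\ge0$ and $\ep$ small, $p_+-v\ge\sigma/4$. Hence $0\le v-\ep\le e^{-cz}$.

Next, $f_2\ge0$ implies $0\le q_+-q\le a(B_+-B)$. Therefore
\[
0\le f_3=(v-\ep)B-\ep(B_+-B)+a(q_+-q)\le(v-\ep)B_+,\qquad 0\le f_2\le a(B_+-B).
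\]
Integrating $B'=vf_3$ from $z$ to $+\infty$, we obtain \eqref{eq:decay}.

The $f_i$ are bounded along the profiles, uniformly in $\ep$. So the profiles are uniformly Lipschitz, and $v\ge\frac\sigma2e^{-C|z|}$. In particular $p(v)\to0$ locally uniformly. Any locally uniform limit is monotone, has $q=0$, and solves
\[
\nu v'=v\big(v+\tfrac12B^2-1\big),\qquad B'=v^2B .
\]
By \eqref{eq:decay}, it tends exponentially to $(0,B_+)$ at $+\infty$. It thus solves the Cauchy problem \eqref{eq:limit-profile}, and is uniquely determined by the normalization at $z=0$. At $-\infty$ it tends to a rest point with $v>0$, that is to $(1,0)$. Since the profiles are monotone and their end states converge, the convergence is uniform on $\R$. This completes the proof of Proposition \ref{prop:profile}.

\subsection{The magnetic precursor.}
We now let $\nu\to0$ in \eqref{eq:limit-profile}. The function $\beta=1-\frac12B^2$ is nonincreasing with values in $[\sigma,1]$, and
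\begin{equation}\label{eq:v-formula}
v(x)=\frac1\nu\int_x^0e^{(x-x')/\nu}\beta(x')\,dx'\ \ge\ \sigma\big(1-e^{x/\nu}\big).
\end{equation}

\begin{lemma}\label{lem:precursor}
For $0<\nu\le1/4$ and $x\le0$, we have $B\le C_\sigma e^x$ and $0\le1-v\le C_\sigma e^{2x}$. As $\nu\to0$, $(v,B)$ converges locally uniformly on $(-\infty,0)$ to the solution of
\begin{equation}\label{eq:precursor}
v=1-\tfrac12B^2,\qquad B_x=vB,\qquad B|_{x=0}=B_+ ,
\end{equation}
for which $v|_{x=0}=\sigma$.
\end{lemma}

\begin{proof}
From $B(x)=B_+\exp(-\int_x^0v)$ and \eqref{eq:v-formula}, we get $B\le2e^{\sigma x}$. We also have
\[
1-v(x)=e^{x/\nu}+\frac1{2\nu}\int_x^0e^{(x-x')/\nu}B(x')^2\,dx' .
\]
Hence $\int_{-\infty}^0(1-v)\le\nu+\frac12\int_{-\infty}^0B^2\le C_\sigma$, which improves the first bound to $B\le C_\sigma e^x$. Inserting this in the last identity gives the bound on $1-v$.

The functions $B$ are uniformly Lipschitz. Along a convergent subsequence, \eqref{eq:v-formula} shows that $v-\beta\to0$ locally uniformly on $(-\infty,0)$. The limit solves \eqref{eq:precursor}, and is therefore unique.
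\end{proof}

\section{Unstable eigenvalues of the profiles}\label{sec:spectral}

Throughout, $\mathcal Q=\{\re\lambda>0,\ \im\lambda>0\}$ and square roots are principal. We use two standard facts about a system $Y'=M(z,\lambda)Y$ on $(-\infty,0]$, where $M$ is continuous, holomorphic in $\lambda$, and tends to $M_-(\lambda)$ at $-\infty$ locally uniformly in $\lambda$; see \cite{Coppel,Sandstede}.
\begin{itemize}
\item[(F1)] Suppose that $M_-$ has no purely imaginary eigenvalue. The solutions that tend to $0$ at $-\infty$ decay exponentially. They form a space whose dimension is the number of eigenvalues of $M_-$ with positive real part. Locally in $\lambda$, this space has a holomorphic basis that depends continuously on $M$ in the uniform norm. The symmetric statement holds at $+\infty$.
\item[(F2)] Suppose that $M-M_-$ is integrable. Let $k$ be a simple eigenvalue of $M_-$, with eigenvector $\mathbf e$, whose real part exceeds that of all the others. There is a unique solution with $e^{-kz}Y\to\mathbf e$. It is given by a Volterra series, so it is holomorphic in $\lambda$ if $\mathbf e$ is, and $e^{-kz}Y\in L^\infty$ depends continuously on $M-M_-\in L^1$.
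\end{itemize}

\subsection{The linearized system in terms of the effective velocity.}
We write the perturbations of $v,u,q,vB$ as $e^{\lambda t}$ times $V',U',Q',A'$. We denote the perturbation of $B$ by $e^{\lambda t}H$, and we set $R=Q'$. The perturbation of $\ln v$ is $S=V'/v$, so the integrated perturbation of the effective velocity is
\[
W=U-\nu S .
\]
The effective velocity satisfies $\p_tw+\p_y(p+\frac12B^2)=0$. Linearizing this equation and the other three equations of \eqref{eq:MHD}, and integrating once, we find
\begin{equation}\label{eq:lin}
\begin{aligned}
V'&=vS, & A'&=v(H+BS),\\
U'&=\lambda V+vS, & H'&=v(\lambda A+vH+vBS-aR)+B'S,\\
W'&=-\lambda W+\gamma p(v)S-BH,\qquad & Q'&=R,\\
&& R'&=\mu^{-1}v(\lambda Q+R-aH)+q'S,
\end{aligned}
\end{equation}
where now $S=(U-W)/\nu$. We write this as $Y'=M_\ep(z,\lambda)Y$, with $Y=(V,U,W,A,H,Q,R)$. If $\re\lambda>0$ and $Y\ne0$ decays exponentially at both ends, then $\lambda$ is an unstable eigenvalue, with $\varphi=(V',U',R,H)\neq0$.

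The gain from this formulation is that the stiff coefficient $p'(v)$, of size $1/\ep$ downstream, appears only through the bounded quantity $vp'(v)=-\gamma p(v)$. Hence $M_\ep$ is bounded uniformly in $z$ and $\ep$. On every half-line $(-\infty,z_0]$, it converges uniformly to the matrix $M_0$ obtained by inserting the limit profile and setting $p=a=q=0$.

\subsection{The congested limit of the eigenvalue problem.}
In this paragraph $\sigma,\nu,\mu,\gamma$ are fixed. Let $M_\ep^+=M_\ep(+\infty,\lambda)$, let $\mathbf e_W$ be the coordinate vector associated with $W$, and define
\[
L_0Y=\big(V,\ R,\ H+\sqrt\lambda\,A\big).
\]
The condition $L_0Y=0$ describes a wall at rest into which the field diffuses.

\begin{lemma}[The congested end state]\label{lem:end}
Let $\Omega$ be a disc with closure in $\mathcal Q$. For $\ep$ small and $\lambda\in\Omega$, the matrix $M_\ep^+$ has four eigenvalues with negative real part and three with positive real part. There are a $3\times7$ matrix $L_\ep$ and a $3\times3$ matrix $\Lambda_\ep$, holomorphic in $\lambda$, such that $L_\ep M_\ep^+=\Lambda_\ep L_\ep$ and the eigenvalues of $\Lambda_\ep$ have positive real part. Uniformly on $\Omega$,
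\[
L_\ep\to L_0,\qquad\Lambda_\ep\to0,\qquad L_\ep\mathbf e_W=O(\ep).
\]
\end{lemma}

The proof is given in Paragraph \ref{ssec:end}. We call $\lambda\in\mathcal Q$ a \emph{congested eigenvalue} if $Y'=M_0Y$ has a nonzero solution with $Y\to0$ at $-\infty$ and $L_0Y\to0$ at $+\infty$.

\begin{prop}\label{prop:ep}
Let $\lambda_0$ be an isolated congested eigenvalue. Every neighborhood of $\lambda_0$ contains an unstable eigenvalue of the profile when $\ep$ is small enough.
\end{prop}

\begin{proof}
Let $\lambda$ vary in a small disc $\Omega$ centered at $\lambda_0$.

\emph{Growth of solutions.} For $0<\rho<1$, set
\[
\mathcal N=|V|+|A|+|H|+|R|+\rho(|U|+|Q|)+\rho^2|W| .
\]
The coefficient of $W$ in its own equation is $-\lambda-\gamma p/\nu$, which has negative real part. Thus \eqref{eq:lin} and \eqref{eq:decay} give
\[
\mathcal N'\le C\big(\rho+\rho^{-2}(\ep+e^{-cz})\big)\mathcal N\qquad\text{for }z\ge0 .
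\]
Choosing first $\rho$ and then $\ep$ small, we obtain
\begin{equation}\label{eq:growth}
|Y(z)|\le Ce^{c(z-z_1)/4}|Y(z_1)|,\qquad z\ge z_1\ge0 .
\end{equation}
This also holds for $\ep=0$.

\emph{The decay condition at $+\infty$.} The entries of $M_\ep-M_\ep^+$ are $O(e^{-cz})$, except for the terms $\pm\gamma(p(v)-p_+)/\nu$ in the row of $W$. By convexity, $\ep|p(v)-p_+|\le\gamma p_+(v-\ep)$. Since $L_\ep\mathbf e_W=O(\ep)$, it follows that
\[
|L_\ep(M_\ep-M_\ep^+)|\le Ce^{-cz}\qquad\text{for }z\ge0 .
\]
For a solution $Y$ of \eqref{eq:lin}, we may therefore define
\[
\mathcal L_\ep Y(0):=\lim_{z\to\infty}e^{-z\Lambda_\ep}L_\ep Y(z)=L_\ep Y(0)+\int_0^\infty e^{-z\Lambda_\ep}L_\ep(M_\ep-M_\ep^+)Y\,dz .
\]
The integrand is bounded by $Ce^{-cz/2}|Y(0)|$, and $L_\ep M_\ep^+\to0$. By dominated convergence, $\mathcal L_\ep$ is holomorphic and converges locally uniformly on $\Omega$ to the map
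\[
\mathcal L_0Y(0)=L_0Y(0)+\int_0^\infty L_0M_0Y\,dz=\lim_{z\to\infty}L_0Y(z),\qquad\text{where }Y'=M_0Y .
\]
By \eqref{eq:growth}, $\mathcal L_0Y(0)=L_0Y(z_1)+O(e^{-cz_1}|Y(z_1)|)$. Taking $z_1$ large shows that $\mathcal L_0$ has rank three. So does $\mathcal L_\ep$ for $\ep$ small, after shrinking $\Omega$. By (F1), the solutions that decay at $+\infty$ form a space of dimension four. This space is contained in $\ker\mathcal L_\ep$, hence equal to it.

\emph{Conclusion.} The eigenvalues of $M_0(-\infty,\lambda)$ are $-\lambda$ and the roots of
\begin{equation}\label{eq:upstream}
\nu k^2=\lambda+k,\qquad\mu k^2=\lambda+k,\qquad k^2=\lambda+k .
\end{equation}
Each equation has one root in each open half-plane $\pm\re k>0$. By (F1), the solutions that decay at $-\infty$ have a holomorphic basis $Y^\ep_1,Y^\ep_2,Y^\ep_3$, which converges as $\ep\to0$. Hence
\[
\mathcal D_\ep(\lambda)=\det\big(\mathcal L_\ep Y^\ep_1(0),\mathcal L_\ep Y^\ep_2(0),\mathcal L_\ep Y^\ep_3(0)\big)
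\]
converges to $\mathcal D_0$ locally uniformly. The zeros of $\mathcal D_0$ are the congested eigenvalues. For $\ep>0$, the zeros of $\mathcal D_\ep$ are exactly the $\lambda$ for which \eqref{eq:lin} has a nonzero solution decaying at both ends. Hurwitz's theorem concludes the proof.
\end{proof}

\subsection{The limit of small viscosity.}
We now study $Y'=M_0Y$. The pair $(Q,R)$ decouples and satisfies $\mu R'/v=\lambda Q+R$. Suppose that it decays at $-\infty$ and that $R\to0$ at $+\infty$. By \eqref{eq:growth}, $R$ then decays exponentially and $Q$ is bounded. Multiplying $\lambda R+R'=(\mu R'/v)'$ by $\bar R$ gives
\begin{equation}\label{eq:shear}
\re\lambda\int_\R|R|^2\,dz+\mu\int_\R\frac{|R'|^2}v\,dz=0 ,
\end{equation}
so $Q=R=0$.

For the other five unknowns, we use the variable $x\in(-\infty,0)$ and the Eulerian perturbations of the velocity, the magnetic potential and the field,
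\[
\hu=(\lambda-v_x)V+vS,\qquad\alpha=A-BV,\qquad b=H-vBV .
\]
This change of unknowns is invertible. Using $B_x=vB$ and $\nu v_{xx}=v_x+vB^2$, we turn \eqref{eq:lin} into
\begin{subequations}\label{eq:euler}
\begin{gather}
vV_x=\hu+(v_x-\lambda)V,\qquad vU_x=\hu+v_xV,\label{eq:euler-a}\\
\alpha_x=b,\qquad b_x=\lambda\alpha+vb+B\hu,\label{eq:euler-b}\\
\nu\hu_x=\hu+\lambda U+Bb.\label{eq:euler-c}
\end{gather}
\end{subequations}
In the rest of this paragraph, functions are evaluated in the variable $x$. By \eqref{eq:growth}, $V,A,H$ have limits at $x=0$, and $vS\to0$. Thus $\hu(0)=(\lambda+\sigma/\nu)V(0)$, and the remaining wall conditions are
\begin{equation}\label{eq:wall}
\hu(0)=0,\qquad b(0)+\sqrt\lambda\,\alpha(0)=0 .
\end{equation}
For $\nu=0$, we consider \eqref{eq:euler} along the precursor \eqref{eq:precursor}. Let $\mathcal Q_0=\mathcal Q\cap\{|\lambda|<1/8\}$ and $k=\frac12(1+\sqrt{1+4\lambda})$, so that $1\le\re k\le5/4$ on $\mathcal Q_0$.

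\begin{prop}\label{prop:nu}
Fix $\sigma$. For $\nu\ge0$ small and $\lambda\in\mathcal Q_0$, system \eqref{eq:euler} has a solution that decays at $-\infty$, with $e^{-kx}\alpha\to1$, and with $\hu(0)=0$ if $\nu>0$. The function
\[
\mathcal E_\nu(\lambda)=b(0)+\sqrt\lambda\,\alpha(0)
\]
is holomorphic on $\mathcal Q_0$ and converges locally uniformly to $\mathcal E_0$ as $\nu\to0$. For $\nu>0$, its zeros are exactly the congested eigenvalues in $\mathcal Q_0$.
\end{prop}

\begin{proof}
\emph{A fixed point formulation.} We take $r=\hu/v$ as the unknown. The decaying solution of \eqref{eq:euler-a} is
\[
V[r](x)=\int_{-\infty}^x\frac{v(x)}{v(x')}\exp\Big(-\lambda\int_{x'}^x\frac1v\Big)r(x')\,dx',\qquad
U[r](x)=\int_{-\infty}^x\Big(r+\frac{v_x}vV[r]\Big).
\]
Since $v$ is positive and nonincreasing, Fubini's theorem gives
\begin{equation}\label{eq:U-bound}
|U[r](x)|\le2\int_{-\infty}^x|r| .
\end{equation}
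We solve \eqref{eq:euler-b} by $(\alpha,b)=(\alpha^0,b^0)+(\alpha[r],b[r])$. The first term is the homogeneous solution with $e^{-kx}(\alpha^0,b^0)\to(1,k)$. By (F2) and Lemma \ref{lem:precursor}, it is $O(e^x)$ and converges as $\nu\to0$. The second term is the Duhamel integral from $-\infty$ with source $Bvr$. For homogeneous solutions, $|b|+\frac14|\alpha|$ grows at a rate at most $5/4$. Hence
\begin{equation}\label{eq:b-bound}
|b[r](x)|+\tfrac14|\alpha[r](x)|\le\sqrt2\int_{-\infty}^xe^{\frac54(x-x')}|r(x')|\,dx' .
\end{equation}
Finally, set
\[
\mathcal M_\nu g(x)=\frac1{\nu v(x)}\int_x^0e^{(x-x')/\nu}\beta(x')g(x')\,dx',\qquad\mathcal M_0g=g .
\]
Equation \eqref{eq:euler-c}, with $\hu(0)=0$ if $\nu>0$, becomes
\begin{equation}\label{eq:fixed}
r=-\mathcal M_\nu\Big(\frac{Bb^0}\beta\Big)+\mathcal K_\nu r,\qquad
\mathcal K_\nu r=-\mathcal M_\nu\Big(\frac{\lambda U[r]+Bb[r]}\beta\Big).
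\end{equation}

\emph{$\mathcal K_\nu$ is a contraction.} By \eqref{eq:v-formula}, $\mathcal M_\nu$ is an averaging operator. The function $\beta\mathbf 1_{x'<0}$ is nonincreasing. So Chebyshev's inequality for monotone functions, applied to the probability measure $\nu^{-1}e^{(x-x')/\nu}dx'$ on $(x,\infty)$, gives
\begin{equation}\label{eq:average}
\mathcal M_\nu(e^{\ell\,\cdot})(x)\le\frac{e^{\ell x}}{1-\ell\nu}\le2e^{\ell x}\qquad\text{if }\ell\ge0,\ \ell\nu\le\tfrac12 .
\end{equation}
If $|r|\le e^{\ell x}$ with $\ell\ge2$, then \eqref{eq:U-bound}, \eqref{eq:b-bound} and Lemma \ref{lem:precursor} yield
\[
\frac{|\lambda U[r]|+|Bb[r]|}\beta\le\frac1\ell\Big(\frac14+C_1e^x\Big)e^{\ell x},\qquad C_1=C_1(\sigma).
\]
Fix $\ell_1\ge8(1+C_1)$. For $\ell=\ell_1$, the right-hand side is at most $\frac18e^{\ell_1x}$. For $\ell=2$, Young's inequality bounds it by $\frac14e^{2x}+C_2e^{\ell_1x}$, with $C_2=C_2(\sigma)$. Let
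\[
\varpi(x)=e^{2x}+8C_2e^{\ell_1x},\qquad 0\le\nu\le\frac1{2\ell_1}.
\]
By \eqref{eq:average}, $|r|\le\varpi$ implies $|\mathcal K_\nu r|\le\frac12\varpi$. The first term in \eqref{eq:fixed} is $O(e^{2x})$. Hence \eqref{eq:fixed} has a unique solution with $r/\varpi$ bounded. It is given by a Neumann series that converges uniformly in $\nu$ and $\lambda$, and it provides the required solution of \eqref{eq:euler}. In particular, the functions $\mathcal E_\nu$ are holomorphic and uniformly bounded.

\emph{Convergence.} Suppose that $r_\nu\to r_0$ pointwise on $(-\infty,0)$, with $|r_\nu|\le C\varpi$. We use Lemma \ref{lem:precursor}, the identity $U=V+\lambda\int_{-\infty}^xV/v$ and dominated convergence. They show that $V,U,\alpha,b$ converge locally uniformly on $(-\infty,0)$, and that $(\alpha,b)(0)$ converges. The argument of $\mathcal M_\nu$ is uniformly bounded, and the average concentrates at $x$. So $\mathcal K_\nu r_\nu\to\mathcal K_0r_0$ pointwise. The same applies to the first term in \eqref{eq:fixed}. By induction, each term of the Neumann series converges. Thus $\mathcal E_\nu\to\mathcal E_0$ pointwise, and locally uniformly by Vitali's theorem.

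\emph{The zeros.} Let $\nu>0$. By \eqref{eq:upstream}, the solutions of \eqref{eq:euler} that decay at $-\infty$ form a plane. It is spanned by the solution just constructed and by the one that (F2) associates with the unstable root of $\nu k^2=\lambda+k$. The second solution is $O(e^{x/\nu})$ at $-\infty$.

Suppose that this second solution satisfies $\hu(0)=0$. Then $V$ decays exponentially as $z\to+\infty$, so $U$ and $b$ are bounded. By \eqref{eq:euler-c}, $r$ is bounded near $x=0$. Consequently $r/\varpi$ is bounded and $r=\mathcal K_\nu r$. This forces $r=0$, and the solution vanishes, a contradiction. Thus the first condition in \eqref{eq:wall} selects the multiples of the constructed solution, and the second one is $\mathcal E_\nu(\lambda)=0$.
\end{proof}

\subsection{Instability of the precursor.}
It remains to find zeros of $\mathcal E_0$. Up to a shift, the orbit \eqref{eq:precursor} does not depend on $\sigma$. In the Lagrangian variable, it satisfies $B'=v^2B$ and $v'=-v^2B^2$, and $v$ decreases from $1$ to $0$. The parameter $\sigma$ only fixes the point $v=\sigma$ where the orbit meets the wall.

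For $\nu=0$ we have $\hu=-\lambda U-Bb$, and \eqref{eq:euler} is a system for $(V,U,\alpha,b)$. Its exponents at $-\infty$ are $k$, $1-k$ and $-\lambda$ (twice). By (F2), the solution with exponent $k$ is holomorphic for $|\lambda|<1/8$. We multiply it by a constant so that at $\lambda=0$ it equals the explicit solution $(v-1,v-1,B,vB)$. For $\lambda\in\mathcal Q_0$, it is a nonzero multiple of the solution in Proposition \ref{prop:nu}.

Set $F=\alpha/B$ and $G=b/(vB)$. The system becomes
\[
F'=v^2(G-F),\qquad G'=\lambda(F-U),\qquad U'=-\lambda U-vB^2(G+V),\qquad V'=U'-\lambda V .
\]
We take $\tau=1/(2v)$ as the independent variable, so that $\tau'=1-v$. With a dot for $d/d\tau$ and $\tilde\lambda=\lambda/(1-v)$, we get
\begin{equation}\label{eq:reduced}
\dot F=\frac{v^2}{1-v}(G-F),\qquad\dot G=\tilde\lambda(F-U),\qquad\dot U=-\tilde\lambda U-\frac{G+V}\tau,\qquad\dot V=\dot U-\tilde\lambda V .
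\end{equation}
The wall is at $\tau=T:=1/(2\sigma)$. With $s=\lambda T$, the zeros of $\mathcal E_0$ are those of
\begin{equation}\label{eq:J}
\mathcal J(s)=F(T)+\frac{G(T)}{2\sqrt{sT}} .
\end{equation}

\subsubsection*{Definition of the approximate solution}
Dropping $v$ in \eqref{eq:reduced}, taking $F=1$ and using the variable $s=\lambda\tau$, we are led to
\begin{equation}\label{eq:model}
\p_sG_*=1-U_*,\qquad\p_sU_*=-U_*-\frac{G_*+V_*}s,\qquad\p_sV_*=\p_sU_*-V_*,
\end{equation}
with $(G_*,U_*,V_*)(0)=(1,-1,-1)$. Let $\phi$ be the entire solution of
\begin{equation}\label{eq:bessel}
s\,\p_s^2\phi+2\,\p_s\phi-\phi=e^s,\qquad\phi(0)=1 .
\end{equation}
Its $j$-th Taylor coefficient is $(0!+1!+\dots+j!)/(j!\,(j+1)!)$. We define entire functions with the above initial values by
\begin{equation}\label{eq:star}
V_*=-e^{-s}\phi,\qquad\p_sU_*=-e^{-s}\p_s\phi,\qquad\p_sG_*=1-U_* .
\end{equation}
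They solve \eqref{eq:model}. Indeed, $s(\p_sU_*+U_*)+G_*+V_*$ vanishes at $s=0$, and its derivative is zero by \eqref{eq:bessel}.

The next two lemmas are proved in Paragraphs \ref{ssec:error} and \ref{ssec:gain}.

\begin{lemma}[Error estimate]\label{lem:error}
There is an absolute constant $C$ such that for $\re\lambda\ge0$, $|\lambda|\le1/16$ and $\tau\ge1$,
\[
|F(\tau)-1|+|G(\tau)-G_*(\lambda\tau)|\le C|\lambda|(1+\ln\tau)(1+\xi)^Ce^{2\xi},\qquad\xi=\sqrt{|\lambda|\tau}.
\]
\end{lemma}

\begin{lemma}[Amplification]\label{lem:gain}
There is a constant $c_*$, with $\im c_*=\pi/e$, such that as $\im s\to+\infty$ in the strip $0\le\re s\le2$,
\[
G_*(s)=\frac{c_*}{2\sqrt\pi}\,s^{-5/4}e^{-s+2\sqrt s}\big(1+O(|s|^{-1/2})\big).
\]
\end{lemma}

The factor $e^{-s}$ is the delay due to advection through the precursor, and $e^{2\sqrt s}$ is the amplification.

\subsubsection*{Proof of Theorem \ref{thm:spectral}}
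Since $c_*\ne0$, for $T$ large the equation
\[
\frac{|c_*|}{4\sqrt{\pi T}}\,\omega^{-7/4}e^{\sqrt{2\omega}}=e
\]
has a unique large solution $\omega$, and $\omega\sim\frac18(\ln T)^2$. Define $\vartheta\in[0,2\pi)$ by
\[
\frac{c_*}{4\sqrt{\pi T}}\,(i\omega)^{-7/4}e^{-i\omega+2\sqrt{i\omega}}=-e^{1+i\vartheta},
\]
and set $\omega_\sigma=\omega+\vartheta$ and $s_j=1+i\omega_\sigma+2\pi ij$. The disc $\Omega_j$ corresponds to $|s-s_j|<1/2$. Fix $n$. For $\sigma$ small, the closures of $\Omega_1,\dots,\Omega_n$ lie in $\mathcal Q\cap\{|\lambda|<1/16\}$.

On these closed discs, $2\sqrt{|s|}\sim(\ln T)/\sqrt2$. The bound in Lemma \ref{lem:error} at $\tau=T$ is therefore
\[
T^{-1+1/\sqrt2+o(1)},
\]
which tends to $0$. Moreover $s-i\omega$ is bounded, so $\sqrt s=\sqrt{i\omega}+o(1)$. From \eqref{eq:J} and Lemma \ref{lem:gain}, we obtain
\[
\mathcal J(s)=1-e^{-(s-s_j)}+o(1)\qquad\text{as }\sigma\to0,\text{ uniformly for }|s-s_j|\le\tfrac12,\ 1\le j\le n .
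\]
By Rouch\'e's theorem, $\mathcal E_0$ has exactly one zero in each $\Omega_j$ when $\sigma<\sigma_0(n)$.

Fix such a $\sigma$. By Proposition \ref{prop:nu} and Hurwitz's theorem, each $\Omega_j$ contains an isolated congested eigenvalue when $0<\nu<\nu_0$. Since $\mathcal E_\nu$ involves neither $\mu$ nor $\gamma$, the threshold $\nu_0$ depends only on $n$ and $\sigma$. Now fix $\nu,\mu,\gamma$. Proposition \ref{prop:ep} gives an unstable eigenvalue in each $\Omega_j$ for $\ep$ small. \qed

\section{Nonlinear instability and the heat-conducting case}\label{sec:nonlinear}

In this section, the profile is fixed and constants may depend on it.

\subsection*{The time-one map}
We write the last equation of \eqref{eq:MHD} as
\[
\p_tB=v^{-1}\big(\p_y(v^{-1}\p_yB)+a\p_yq-B\p_yu\big).
\]
We look for the perturbation $\mathbf u(t,y)-\bar{\mathbf u}(y+t)$ on $[0,1]$ in the space
\[
\mathbb X=H^1(0,1;H^1)\times\big(L^2(0,1;H^2)\cap H^1(0,1;L^2)\big)^3\ \subset\ \mathcal C([0,1];H^1)^4 .
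\]
Consider the map sending a perturbation to the residual of the equations and to its initial value. Since $H^1(\R)$ is an algebra, this map is smooth from a neighborhood of $0$ in $\mathbb X$ to
\[
L^2(0,1;H^1)\times L^2(0,1;L^2)^3\times(H^1)^4 .
\]
Its differential at $0$ couples $\p_t\tilde v-\p_y\tilde u=g_1$ with three uniformly parabolic scalar equations for $\tilde u,\tilde q,\tilde B$, with sources $g_2,g_3,g_4$. The coupling terms are of order at most one, with smooth bounded coefficients. The usual energy estimate gives, for some $c_0>0$,
\[
\frac d{dt}\|\tilde{\mathbf u}\|_{H^1}^2+c_0\|(\tilde u,\tilde q,\tilde B)\|_{H^2}^2\le C\big(\|\tilde{\mathbf u}\|_{H^1}^2+\|g_1\|_{H^1}^2+\|(g_2,g_3,g_4)\|_{L^2}^2\big).
\]
This estimate is uniform when the coupling terms are multiplied by a parameter in $[0,1]$. By the method of continuity, the differential is an isomorphism.

The inverse function theorem now shows that the solution with data $\bar{\mathbf u}+f$ exists on $[0,1]$ and depends smoothly on small $f\in(H^1)^4$. Set
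\[
\mathcal T(f)=\mathbf u(1,\cdot-1)-\bar{\mathbf u},\qquad\mathcal A=D\mathcal T(0).
\]
Then $\mathcal T(f)=\mathcal Af+O(\|f\|^2)$ in $H^1$. For small $h$, the functions $\bar{\mathbf u}(\cdot+h)-\bar{\mathbf u}$ are fixed points of $\mathcal T$. If $\lambda$ is an unstable eigenvalue, then $e^\lambda$ is an eigenvalue of $\mathcal A$. So the spectral radius $\varrho$ of $\mathcal A$ exceeds $1$.

\subsection*{Proof of Theorem \ref{thm:nonlinear}}
We use the argument of Henry, Perez and Wreszinski \cite{HPW}. We have $\|\mathcal A^j\|\le C\varrho^{3j/2}$. A point $\zeta$ of the spectrum with $|\zeta|=\varrho$ is an approximate eigenvalue, and $|\zeta-1|\ge\varrho-1$. Given $N$, take the real or the imaginary part of a sufficiently accurate approximate eigenvector of norm one. This gives a real $f$ with
\[
\|\mathcal A^jf\|\le2\varrho^j\quad(0\le j\le N+1),\qquad\|\mathcal A^{N+1}f-\mathcal A^Nf\|\ge\tfrac14(\varrho-1)\varrho^N .
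\]
Let $f_0=\delta\varrho^{-N}f$ and $f_{j+1}=\mathcal T(f_j)$. If $\|f_i\|\le3\delta\varrho^{i-N}$ for $i<j$, then
\[
\|f_j-\mathcal A^jf_0\|\le C\sum_{i<j}\varrho^{3(j-1-i)/2}\delta^2\varrho^{2(i-N)}\le C\delta^2\varrho^{2(j-N)} .
\]
For a small $\delta$ independent of $N$, both bounds hold by induction up to $j=N+1$. Decreasing $\delta$ if necessary, we get
\[
\|\mathcal T(f_N)-f_N\|\ge\tfrac18(\varrho-1)\delta .
\]
Let $g=\bar{\mathbf u}(\cdot+h)-\bar{\mathbf u}$ satisfy $\|f_N-g\|\le\delta$. Then $\|g\|\le4\delta$, so $h$ is small and $\mathcal T(g)=g$. Since $\mathcal T$ is Lipschitz, $\|\mathcal T(f_N)-f_N\|\le C\|f_N-g\|$. Hence, at time $N$, the solution with data $\bar{\mathbf u}+f_0$ lies at a distance at least $\delta_0$ from all translates of $\bar{\mathbf u}$, with $\delta_0>0$ independent of $N$. Finally, $\|f_0\|\le2\delta\varrho^{-N}\to0$. \qed

\subsection*{Proof of Corollary \ref{cor:heat}}
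We divide \eqref{eq:energy} by $c_v$ and treat $\delta=1/c_v$ as a regular parameter. The profile equations are \eqref{eq:ODE}, with $p=\mathcal R\theta/v$, and
\[
\chi\theta'/v=\theta-1+\delta g(v,q,B),
\]
where $g$ is a polynomial that vanishes at the upstream state. For $\delta=0$, the given profile is a solution, with $\theta\equiv1$. The upstream state is still a hyperbolic source, and the downstream state is still hyperbolic with a one-dimensional stable manifold. For small $\delta$, the downstream state and its local stable manifold vary continuously, and the relevant branch remains in the backward basin of the source. We obtain profiles that converge uniformly on $\R$ as $\delta\to0$. The strict Lax inequalities persist.

Let $\tilde\theta$ be the perturbation of $\theta$, and $\Theta'$ that of $\theta+\frac\delta2(u^2+q^2+vB^2)$. The eigenvalue problem is \eqref{eq:lin}, with $\gamma p(v)S$ replaced by $\mathcal R(\theta S-\tilde\theta)/v$, together with
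\[
\Theta'=\tilde\theta+\delta\,l_1(Y),\qquad\chi\tilde\theta'=v(\lambda\Theta+\tilde\theta)+\chi\theta'S+\delta\,l_2(Y).
\]
The linear forms $l_1,l_2$ have bounded coefficients, holomorphic in $\lambda$. Indeed, the perturbations of $\Sigma_1$, $\Sigma_2$ and $v^{-1}\p_yB$ are $\lambda U+U'$, $\lambda Q+R$ and $\lambda A+A'-aR$.

For $\delta=0$, the pair $(\Theta,\tilde\theta)$ solves a closed system. It has one stable and one unstable exponent at each end, and no nonzero decaying solution, by the argument of \eqref{eq:shear}. Near a zero of $\mathcal D_\ep$, the solutions of the full system that decay at $-\infty$ and at $+\infty$ therefore form spaces of dimensions four and five. For $\delta=0$, these spaces intersect nontrivially exactly at the zeros of $\mathcal D_\ep$, which are isolated. By (F1), the determinant formed from their bases is holomorphic in $\lambda$ and converges locally uniformly as $\delta\to0$. We conclude by Hurwitz's theorem. \qed

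\section{Proofs of Lemmas \ref{lem:end}, \ref{lem:error} and \ref{lem:gain}}\label{sec:lemmas}

\subsection{Structure of the congested end state.}\label{ssec:end}
We prove Lemma \ref{lem:end}. Let $k$ denote an eigenvalue of $M_\ep^+$, and set $d=\lambda+k$. The eigenvector equations are
\begin{equation}\label{eq:vec}
\begin{gathered}
kV=\ep S,\qquad kU=dV,\qquad dW=\gamma p_+S-B_+H,\qquad \nu S=U-W,\\
kA=\ep(H+B_+S),\qquad kH=\ep(dA-aR),\qquad kQ=R,\qquad\mu kR=\ep(dQ-aH).
\end{gathered}
\end{equation}
Define
\[
\Delta_1=\ep d^2-(\gamma p_++\nu d)k^2,\qquad\Delta_2=\ep d-\mu k^2,\qquad\Delta_3=\ep^2d-k^2 .
\]
For $k\ne0$, we can eliminate all unknowns but $V,Q,H$, and \eqref{eq:vec} becomes
\begin{equation}\label{eq:three}
\Delta_1V=-\ep B_+kH,\qquad\Delta_2Q=\ep aH,\qquad\Delta_3H+\ep dB_+kV=\ep ak^2Q .
\end{equation}
A nonzero $k$ is thus an eigenvalue if and only if
\[
\Delta_1\Delta_2\Delta_3-\ep^2k^2\big(B_+^2d\Delta_2+a^2\Delta_1\big)=0 .
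\]
We substitute $k=\hat k$, $k=\sqrt\ep\,\hat k$ and $k=\ep\hat k$, and divide by $1$, $\ep^3$ and $\ep^4$ respectively. The three limit polynomials are
\[
-\mu\big(\gamma\sigma+\nu(\lambda+\hat k)\big)\hat k^6,\qquad-\hat k^2\big(\lambda^2-(\gamma\sigma+\nu\lambda)\hat k^2\big)\big(\lambda-\mu\hat k^2\big),\qquad\lambda^3(\lambda-\hat k^2).
\]
Their nonzero roots are simple, because $\lambda$ is not real. We obtain all seven eigenvalues:
\[
k_0\sim-\lambda-\frac{\gamma\sigma}\nu,\qquad k_1^\pm\sim\pm\frac{\sqrt\ep\,\lambda}{\sqrt{\gamma\sigma+\nu\lambda}},\qquad k_2^\pm\sim\pm\sqrt{\frac{\ep\lambda}\mu},\qquad k_3^\pm\sim\pm\ep\sqrt\lambda .
\]
The three $k_j^+$ have positive real part, and the other four have negative real part.

We now examine unit eigenvectors for the four stable eigenvalues, along any sequence $\ep\to0$ on which $\lambda\in\overline\Omega$ and these vectors converge. By \eqref{eq:vec} and \eqref{eq:three},
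\begin{equation}\label{eq:UQ}
\ep^{-1}\Delta_1U=-B_+dH,\qquad\ep^{-1}\Delta_2Q=aH .
\end{equation}
\begin{itemize}
\item For $k_0$, \eqref{eq:vec} gives $V,A,H,R=O(\ep)$, and then $U,Q=O(\ep)$. The eigenvector is a multiple of $\mathbf e_W+O(\ep)$.
\item For $k_1^-$ and $k_2^-$, \eqref{eq:vec} gives $V,A,H,R=O(\sqrt\ep)$. In the limit, $(\gamma\sigma+\nu\lambda)W=\gamma\sigma U$, so $(U,Q)\neq0$. By \eqref{eq:UQ}, the limit has $Q=0$ for $k_1^-$ and $U=0$ for $k_2^-$.
\item For $k_3^-$, the quantities $V=kU/d$, $R=kQ$ and $S=kV/\ep$ tend to $0$. In the limit, $H=-\sqrt\lambda A$ and $W=U$, while \eqref{eq:UQ} bounds $U$ and $Q$ by $C|H|$. Hence $A\ne0$.
\end{itemize}
The four limits are linearly independent and span $\ker L_0$. So the stable subspace of $M_\ep^+$, which is holomorphic in $\lambda$, converges to $\ker L_0$ uniformly on $\Omega$.

Let $L_\ep$ be the matrix that vanishes on this subspace and agrees with $L_0$ on the coordinate vectors associated with $V,R,H$. Then $L_\ep\to L_0$, and $L_\ep\mathbf e_W=O(\ep)$ by the first item. Since $L_\ep M_\ep^+$ vanishes on $\ker L_\ep$, it equals $\Lambda_\ep L_\ep$ for a matrix $\Lambda_\ep$ whose eigenvalues are the $k_j^+$. Finally, the rows of $M_\ep^+$ associated with $V,R,H,A$ are $O(\ep)$. Hence $L_\ep M_\ep^+\to0$, and $\Lambda_\ep\to0$. \qed

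\subsection{Error estimate in the precursor.}\label{ssec:error}
We prove Lemma \ref{lem:error}. For $\tau\ge1$, we have $\re\tilde\lambda\ge0$ and $|\tilde\lambda-\lambda|\le|\lambda|/\tau$. We first bound the propagator $\Pi(\tau,\tau_1)$ of \eqref{eq:reduced}.

Where $\xi\le1$, we use $\mathcal N_1=|F|+|G|+|U-V|+|G+V|$. We have
\[
\frac d{d\tau}(U-V)=\tilde\lambda V,\qquad\frac d{d\tau}(G+V)=-\frac{G+V}\tau+\tilde\lambda(F-2U-V).
\]
Thus $\dot{\mathcal N}_1\le C(|\lambda|+\tau^{-2})\mathcal N_1$, and the propagator is bounded in this range.

Where $\xi\ge1$, we use $\mathcal N_2=\xi^2|F|+|G-U|+\xi|U|+|V|$. Recall that $|\lambda|=\xi^2/\tau$, and note that
\[
\frac d{d\tau}(G-U)=\tilde\lambda F+\frac{G+V}\tau .
\]
The derivatives of the first two terms of $\mathcal N_2$ are therefore at most $C\mathcal N_2/\tau$. For the other two, $\re\tilde\lambda\ge0$ gives
\[
\frac d{d\tau}\big(\xi|U|\big)\le\frac\xi\tau\big(|G-U|+|V|\big)+\frac C\tau\mathcal N_2,\qquad\frac d{d\tau}|V|\le\frac\xi\tau\,\xi|U|+\frac C\tau\mathcal N_2 .
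\]
Hence $\dot{\mathcal N}_2\le(\xi+C)\mathcal N_2/\tau$. Since $\xi/\tau=2\dot\xi$, the two ranges together give
\begin{equation}\label{eq:propagator}
|\Pi(\tau,\tau_1)|\le C\big(1+\xi(\tau)\big)^Ce^{2(\xi(\tau)-\xi(\tau_1))},\qquad\tau\ge\tau_1\ge1 .
\end{equation}

The inequality for $\mathcal N_2$ also holds for $(1,G_*,U_*,V_*)(\lambda\tau)$, and these entire functions are bounded for $\xi\le1$. They are thus bounded by $m(\xi):=C(1+\xi)^Ce^{2\xi}$. By \eqref{eq:model}, we also have $|G_*(\lambda\tau)-1|\le C|\lambda|\tau\,m(\xi)$.

We compare $Z=(F,G,U,V)$ with
\[
Z_{\rm app}(\tau)=\big(1,\ G_*(\lambda\tau),\ U_*(\lambda\tau)+v,\ V_*(\lambda\tau)+v\big),\qquad v=\frac1{2\tau}.
\]
At $\tau=1$, both are holomorphic in $\lambda$ and equal $(1,1,-\frac12,-\frac12)$ at $\lambda=0$. So they differ there by $O(|\lambda|)$. Since $\dot v=-v/\tau$, the function $Z_{\rm app}$ solves \eqref{eq:reduced} up to a remainder made of the term $v^2(G_*-1)/(1-v)$ and of terms with a factor $\tilde\lambda-\lambda$ or $\tilde\lambda v$. This remainder is bounded by $C|\lambda|m(\xi)/\tau$. Duhamel's formula and \eqref{eq:propagator} give the claimed bound for $Z-Z_{\rm app}$. \qed

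\subsection{The amplified mode.}\label{ssec:gain}
We prove Lemma \ref{lem:gain}. In this paragraph primes denote $d/ds$, and $s$ lies in the half-strip $0\le\re s\le2$, $\im s\ge0$. There $|e^{\pm s}|\le e^2$ and $2\re\sqrt s=\sqrt{2\im s}+O(1)$.

The homogeneous equation associated with \eqref{eq:bessel} has the solutions
\[
\Phi(s)=\frac{I_1(2\sqrt s)}{\sqrt s},\qquad\Psi(s)=\frac{2K_1(2\sqrt s)}{\sqrt s},
\]
where $I_1,K_1$ are the modified Bessel functions. They satisfy $\Phi(0)=1$, $s\Psi(s)\to1$ as $s\to0$, and $s^2(\Phi'\Psi-\Phi\Psi')=1$. By \cite[\S10.29, \S10.40]{NIST}, as $|s|\to\infty$ in the half-strip,
\begin{equation}\label{eq:asympt}
\Phi^{(j)}(s)=\frac{I_{j+1}(2\sqrt s)}{s^{(j+1)/2}}=\frac{e^{2\sqrt s}}{2\sqrt\pi\,s^{(2j+3)/4}}\big(1+O(|s|^{-1/2})\big),\qquad|\Psi|+|\Psi'|\le Ce^{-2\re\sqrt s}.
\end{equation}
Variation of constants gives
\[
\phi'(s)=\Phi'(s)\Big(1+\int_0^st\Psi(t)e^t\,dt\Big)-\Psi'(s)\int_0^st\Phi(t)e^t\,dt .
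\]
Define
\[
c_*=1+\int_0^{i\infty}t\Psi(t)e^t\,dt ,
\]
which converges absolutely. By \eqref{eq:asympt}, the exponential factors cancel in the products $\Phi'(s)\int_s^{s+i\infty}t\Psi e^t\,dt$ and $\Psi'(s)\int_0^st\Phi e^t\,dt$. Therefore
\begin{equation}\label{eq:phi}
\phi'(s)=c_*\Phi'(s)+O\big((1+|s|)^C\big).
\end{equation}

Let us compute $\im c_*$. By \cite[(10.32.10)]{NIST} and continuity, for $\re t\ge0$,
\[
t\Psi(t)=2\sqrt t\,K_1(2\sqrt t)=\int_0^\infty e^{-t\rho}g(\rho)\,d\rho,\qquad g(\rho)=\rho^{-2}e^{-1/\rho}.
\]
Extended by zero to $\rho\le0$, the function $g$ is real, continuous and integrable. Its Fourier transform $\hat g(\omega)=i\omega\Psi(i\omega)$ is integrable by \eqref{eq:asympt}. Fourier inversion gives
\[
\im c_*=\re\int_0^\infty\hat g(\omega)e^{i\omega}\,d\omega=\pi g(1)=\frac\pi e .
\]

Finally, $G_*''=e^{-s}\phi'$ by \eqref{eq:star}. The function $\Gamma=e^{-s}\sum_{j=1}^5j\,\Phi^{(j)}$ satisfies
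\[
\Gamma''=e^{-s}\big(\Phi'-6\Phi^{(6)}+5\Phi^{(7)}\big).
\]
By \eqref{eq:asympt} and \eqref{eq:phi},
\[
|(G_*-c_*\Gamma)''|\le C(1+|s|)^{-15/4}e^{\sqrt{2\im s}} .
\]
Integrating twice along the segment $[0,s]$, we find
\[
G_*(s)=c_*\Gamma(s)+O\big(|s|^{-7/4}e^{\sqrt{2\im s}}\big).
\]
Since $\Gamma=e^{-s}\Phi'(s)\big(1+O(|s|^{-1/2})\big)$, the lemma follows from \eqref{eq:asympt} with $j=1$. \qed

\end{document}
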